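\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem*{assumption}{Assumption W}
\numberwithin{equation}{section}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\phi{\varphi}
\newcommand{\X}{{\bf X}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Dcal}{{\mathcal D}}

\title[The localization set of VRRW]{The size of the localization set of vertex-reinforced random walk on the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study vertex-reinforced random walk on $\Z$ with a non-decreasing weight $w(n)=n/\ell(n)$, where $\ell$ is slowly varying and eventually monotone. Let $R$ be the set of sites visited infinitely often. For sublinear weights we prove the conjecture of Basdevant, Schapira and Singh [Probab. Theory Relat. Fields (2014)]: when the walk localizes, $2i_-(w)+1\le |R|\le 2i_+(w)+1$ almost surely, where $i_\pm(w)$ are their critical indices. In particular, every odd number $N\ge5$ is the almost sure value of $|R|$ for some weight. For weights that are at least linear and $o(n\log\log n)$ we prove that $|R|=5$ almost surely, which was known only in the linear case. We also construct a sublinear weight for which $|R|=6$ almost surely. This disproves a conjecture of Schapira [Ann. Appl. Probab. (2021)].
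\end{abstract}
\subjclass[2010]{60K35, 60G17}
\keywords{self-interacting processes, vertex-reinforced random walk, localization, regular variation}
\maketitle
\tableofcontents

\section{Introduction}
Vertex-reinforced random walk (VRRW) was introduced by Pemantle \cite{P}. At each step it moves to a neighbouring site, chosen with probability proportional to a weight $w$ of the number of earlier visits to that site. Even on $\Z$ the walk can be trapped in a finite set. For linear $w$, Pemantle and Volkov \cite{PV} proved that the range is finite, and that with positive probability the set $R$ of sites visited infinitely often has five elements. Tarr\`es \cite{T1,T2} proved that $|R|=5$ almost surely.

General weights were first considered by Volkov \cite{V}, who showed that there is no localization if $w(n)$ is of order $n^\alpha$ with $\alpha<1$. Basdevant, Schapira and Singh \cite{BSS1} characterized the non-decreasing weights for which $|R|$ can be $2$ or $4$. In a second paper \cite{BSS2} they discovered that slightly sublinear weights produce traps of size $5,7,9,\dots$ with positive probability. They conjectured that these traps describe the almost sure behaviour, and asked whether $|R|$ can take a finite value outside the list $2,4,5,7,9,\dots$. Schapira \cite{Sch} later proposed a criterion for localization on five sites, and predicted that no even size larger than $4$ occurs. He also singled out almost sure localization on five sites, for any weight other than the linear one, as one of the hardest problems on the model.

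The obstacle is the same in all these questions. A larger set $R$ could be sustained by two clusters that grow at the same pace, or by a single cluster centred on an edge. One has to show that such coincidences have probability zero. Collevecchio, Nguyen and Volkov \cite{CNV} met this difficulty for the vertex-reinforced jump process (VRJP), and solved it by studying an integral functional of the process restricted to two vertices.

In this paper we adapt their functional to VRRW. We prove the conjecture of \cite{BSS2} under the hypotheses in which it was stated, and we extend Tarr\`es' theorem to superlinear weights (Theorem~\ref{th:main}). We then show that there is a weight for which the walk localizes almost surely on {\bf exactly six} sites (Theorem~\ref{th:six}).

\section{Model and main results}
Fix $w:\{0,1,2,\dots\}\to(0,\infty)$. The VRRW with weight $w$ is the nearest neighbour process $\X=(X_n)_{n\ge0}$ on $\Z$ with $X_0=0$ and
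$$\P(X_{n+1}=X_n\pm1\mid X_0,\dots,X_n)=\frac{w(Z_n(X_n\pm1))}{w(Z_n(X_n-1))+w(Z_n(X_n+1))},$$
where $Z_n(x)=\#\{m\le n:X_m=x\}$. Set $R=\{x:Z_n(x)\to\infty\}$.

\begin{assumption}
The weight $w$ is non-decreasing, and $\ell(n):=n/w(n)$ is slowly varying and eventually monotone.
\end{assumption}

When $\ell\to\infty$, this is exactly Assumption 1.1 of \cite{BSS2}. We recall the indices defined there. Extend $w$ by linear interpolation and put
$$W(t)=\int_0^t\frac{\rmd u}{w(u)},\qquad G(g)(t)=\int_0^t\frac{w(W^{-1}(g(u)))}{w(W^{-1}(u))}\rmd u .$$
For $\eta\in(0,1)$, let $i_\eta(w)$ be the least $n\ge2$ such that the iterate $G^{(n-1)}(\eta\,{\rm Id})$ is bounded, with $\inf\varnothing=\infty$. It is non-decreasing in $\eta$. Its left and right limits at $\eta=1/2$ are denoted by $i_-(w)$ and $i_+(w)$. By \cite[Theorem 1.3 and Proposition 2.6]{BSS2}, either both indices are infinite and the range is a.s. infinite, or both are finite, $i_+(w)\le i_-(w)+1$, and the range is a.s. finite.

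\begin{theorem}\label{th:main}
Let $w$ satisfy Assumption W.
\begin{enumerate}
\item[(a)] If $\ell\to\infty$ and $i_+(w)<\infty$, then a.s. there is a site $v$ such that
$$\frac1n\big(Z_n(v-1),Z_n(v),Z_n(v+1)\big)\to\Big(\frac14,\frac12,\frac14\Big),$$
and $R=\{v-r_-,\dots,v+r_+\}$ with $i_-(w)\le r_-,r_+\le i_+(w)$. In particular,
$$2i_-(w)+1\le|R|\le2i_+(w)+1\qquad\text{a.s.}$$
\item[(b)] If $\ell$ is bounded and $w(n)=o(n\log\log n)$, then $|R|=5$ a.s.
\end{enumerate}
\end{theorem}

\begin{remark}
1. Suppose that $w(n)=n\exp(-(\log n)^\theta)$ for large $n$, where $\frac{m-1}m<\theta<\frac m{m+1}$ and $m\ge1$ is an integer. Then $i_\pm(w)=m+1$ by \cite[Proposition 1.5]{BSS2}. Hence $|R|=2m+3$ a.s.

2. The growth condition in (b) is sharp. If $w(n)$ is of order $n\log\log n$, then $|R|=4$ with positive probability \cite{BSS1}.
\end{remark}

When the two indices differ, Theorem~\ref{th:main} leaves room for an even value. This value can occur.

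\begin{theorem}\label{th:six}
There is a weight satisfying Assumption W, with $\ell\to\infty$ and
\begin{equation}\label{eq:J}
\int_0^\infty\frac{\rmd t}{w(W^{-1}(2W(t)))}<\infty,
\end{equation}
for which $|R|=6$ a.s.
\end{theorem}

For a non-decreasing sublinear weight satisfying \eqref{eq:J}, Conjecture 1.1 of \cite{Sch} asserts that $|R|=5$ a.s. Theorem~\ref{th:six} shows that this event can have probability zero. We do not know whether the sizes $8,10,\dots$ occur.

\section{Literature review and Outline of proof}
In the setting of Theorem~\ref{th:main}(a), the best previous result is in \cite{BSS2}. There the inequalities $2i_-+1\le|R|\le2i_++1$ are proved with positive probability. The almost sure bounds are $i_-+1<|R|<\infty$, with an improvement of the lower bound by one when $i_-\in\{2,3\}$.

In the setting of (b), it is known that
\begin{equation}\label{eq:known}
5\le|R|<\infty\quad\text{a.s.}
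\end{equation}
Indeed, by \cite[Theorem 1.2 and Lemma 5.1]{Sch} and \cite[Proposition 1.2]{BSS1}, this holds for every non-decreasing $w$ with $\liminf w(n)/n>0$ and $w(n)=o(n\log\log n)$. The same results give $\P(|R|\in\{5,6\})>0$. We use \eqref{eq:known}, and the finiteness of the range in case (a), as inputs.

The proof has the following steps.

\noindent$\bullet$ We use Tarr\`es' monotone version \cite{T2} of Rubin's time-line construction \cite{Dav}, together with his device of shifting an exponential variable. To show that a behaviour has probability zero, it suffices to show that several ordered copies of the walk cannot all display it.

\noindent$\bullet$ For VRJP on two vertices with local times $s$ and $t$, the authors of \cite{CNV} consider $\int^s\rmd u/w(u)-\int^t\rmd u/w(u)$. Under strong reinforcement both local times can diverge only if this quantity tends to one particular value, and they prove that its limit has no atoms. In the time-line construction, VRRW restricted to an edge resembles such a process, with random weight functions produced by the two half-lines. The restriction principle of \cite{CNV} is not available, since the half-lines react to the crossings of the edge. We therefore estimate the \emph{difference} between the values of the functional for two ordered walks. This gives Proposition~\ref{pr:key}, on which the rest of the paper depends.

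\noindent$\bullet$ Proposition~\ref{pr:key} is applied twice. First it excludes a valley between two clusters. Here we also use a quadratic Lyapunov function, as in the study of fictitious play \cite{MS}. Then it excludes a cluster centred on an edge. The local times thus have a single peak at a site, and the size of $R$ follows from a deterministic recursion studied in \cite{BSS2}.

\noindent$\bullet$ For Theorem~\ref{th:six} we let $\ell$ be constant on very long intervals. On each of them the walk develops a small random bias at the peak. The next increase of $\ell$ is tuned so that only the favoured side visits a third site.

\section{Canonical processes and edge crossings}
From now on $w$ is as in case (a) or case (b) of Theorem~\ref{th:main}. Write $\Delta H(k)=H(k)-H(k-1)$, and set
$$S(k)=\sum_{j=1}^k\frac1{w(j)}=\sum_{j=1}^k\frac{\ell(j)}j,\qquad\lambda(k)=\max_{1\le j\le k}\ell(j).$$
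In case (a), $\lambda=\ell$ eventually. In case (b), $\lambda$ is bounded. In both cases $S(k)=W(k)+O(1)\to\infty$, $S$ is slowly varying and $\lambda=o(S)$; see \cite[Proposition 1.5.9a]{BGT}. For $0\le m\le m'$ and $m'\ge1$,
\begin{equation}\label{eq:S}
\ell(m')\Big(1-\frac m{m'}\Big)\le S(m')-S(m)\le\lambda(m')\log\frac{m'}m.
\end{equation}
The next lemma is proved in the Appendix. Part (ii) is a variant of \cite[Lemma 2.3]{BSS2}.

\begin{lemma}\label{le:sums}
\begin{enumerate}[(i)]
\item There is a constant $C$ such that, for all integers $h(j)\ge0$,
$$-C\le\sum_{j=1}^k\frac{\ell(j+h(j))-\ell(j)}{j+h(j)}\le C\lambda(k).$$
\item Let $H\ge0$ be non-decreasing and $c>0$. Then $\sum_{j\le k}e^{-cH(j)/\lambda(j)}\Delta H(j)\le\lambda(k)/c$. If $H/\lambda\to\infty$, this sum is $O(1)+o(\lambda(k))$.
\item In case (a), if $H$ is non-decreasing and $H/\ell\to\infty$, then
$$\log H(k)=o\Big(\sum_{j\le k}\Delta H(j)/\ell(j)\Big).$$
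\end{enumerate}
\end{lemma}

\subsection{Canonical processes}
Let $\xi^\pm_j(x)$, for $x\in\Z$ and $j\ge1$, be independent exponential variables with mean one. Each site has a clock, which runs only while the walk is there. The $j$-th alarm of $x$ in direction $\pm$ is \emph{set} at the first moment when the walk is at $x$ and has made $j-1$ jumps from $x$ to $x\pm1$. If $z^\pm_j(x)$ is the number of visits to $x\pm1$ at that moment, the alarm is set for the clock reading
$$\tau^\pm_j(x)=\tau^\pm_{j-1}(x)+\frac{\xi^\pm_j(x)}{w(z^\pm_j(x))},\qquad\tau^\pm_0(x)=0.$$
When the clock reaches an alarm, the walk jumps in the corresponding direction. The number of visits to $x\pm1$ does not change while the alarm is pending. By lack of memory there are a.s. no ties, and the sequence of visited sites is a VRRW \cite{T2}.

The set $R$ is a.s. a finite interval. We fix integers $A<B$ and work on the event $R=[A,B]$, intervals of sites being understood in $\Z$. For rational $\delta\ge0$, let $\X^\delta$ be the walk obtained by replacing $\xi^-_1(x)$ with $\xi^-_1(x)+\delta$ for all $x\in[A,B]$. The law of the modified family is absolutely continuous with respect to that of the original one. So every almost sure statement about $\X$ holds for all the walks $\X^\delta$.

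\begin{lemma}\label{le:null}
Let $E$ be a measurable set of paths. If a.s. $\X^\delta\in E$ for only finitely many $\delta$, then $\P(\X\in E)=0$.
\end{lemma}
\begin{proof}
The total variation distance between the laws of $\X^\delta$ and $\X$ is at most $(B-A+1)\delta$. Hence $\P(\X\in E)=\lim_n\P(\X^{1/n}\in E)$, which is $0$ by bounded convergence.
\end{proof}

\begin{definition}
An {\bf ordered pair} consists of two walks $\X^\delta$ and $\X^{\delta'}$, with $\delta<\delta'$, both having $R=[A,B]$. Quantities attached to $\X^{\delta'}$ carry a prime.
\end{definition}

The following is Tarr\`es' monotonicity property \cite{T2}. The Appendix contains a proof in the form that we need.

\begin{lemma}\label{le:mono}
For an ordered pair there is $\gamma>0$ such that, for every $x\in[A,B]$ and every alarm at $x$ that is set by both walks,
$$z'^+_j(x)\ge z^+_j(x),\quad\tau'^+_j(x)\le\tau^+_j(x),\qquad z'^-_j(x)\le z^-_j(x),\quad\tau'^-_j(x)\ge\tau^-_j(x)+\gamma.$$
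\end{lemma}

\subsection{Crossings of an edge}
By \emph{edge $x$} we mean $\{x,x+1\}$, where $A\le x\le B-1$. Consider the moment just before the $k$-th jump from $x$ to $x+1$; we call $k$ the \emph{level}. Let $\phi_x(k)$ be the number of jumps from $x+1$ to $x+2$ made so far, and let $\psi_x(k)$ be the number of jumps from $x$ to $x-1$. Put $\iota_x=1$ if $x\ge0$, and $\iota_x=0$ otherwise. At this moment there have been $k-\iota_x$ jumps from $x+1$ to $x$. So the numbers of visits to $x$ and $x+1$ are
$$a_k=k+\psi_x(k),\qquad b_k=k-\iota_x+\phi_x(k),$$
and their clocks show $\tau^+_k(x)$ and $\tau^-_{k-\iota_x}(x+1)$. Note that $z^+_k(x)=b_k$ and $z^-_{k+1-\iota_x}(x+1)=a_k$. For $x\le B-2$,
\begin{equation}\label{eq:dual}
j\le\phi_x(k)\iff\psi_{x+1}(j)<k-\iota_x,
\end{equation}
since both sides say that $\tau^+_j(x+1)<\tau^-_{k-\iota_x}(x+1)$. Define
\begin{align*}
p_x(k)&=\frac{\phi_x(k)}{k+\phi_x(k)},&U_x(k)&=\sum_{j=1}^k\frac{p_x(j)}{w(j)},&P_x(k)&=\sum_{j=1}^k\frac1{w(j+\phi_x(j))},\\
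q_x(k)&=\frac{\psi_x(k)}{k+\psi_x(k)},&V_x(k)&=\sum_{j=1}^k\frac{q_x(j)}{w(j)},&Q_x(k)&=\sum_{j=1}^k\frac1{w(j+\psi_x(j))},
\end{align*}
and $U_B=V_{A-1}=0$. Thus $U_x$ and $V_x$ measure the activity just to the right and just to the left of edge $x$.

All estimates below are almost sure. Constants may be random, and limits are taken as the level tends to infinity. Many statements have a mirror image, in which $(\phi,p,U,P)$ and $(\psi,q,V,Q)$ are exchanged. The two proofs differ only by the shifts $\iota_x$, and we give one of them.

\begin{proposition}\label{pr:clock}
\begin{enumerate}[(i)]
\item The sequences $\tau^+_k(x)-P_x(k)$ and $\tau^-_k(x+1)-Q_x(k)$ converge. So does $P_x(k)-\sum_{j\le k}1/w(b_j)$.
\item For $x\le B-2$, the sequences $P_{x+1}(\phi_x(k))-Q_x(k)$ and $Q_x(\psi_{x+1}(k))-P_{x+1}(k)$ converge.
\item $Q_x$ is bounded if and only if $x=B-1$, and $P_x$ is bounded if and only if $x=A$.
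\item For an ordered pair, $\phi'_x\ge\phi_x$ and $\psi'_x\le\psi_x$. If $x\le B-2$, then
$$\liminf_k\big(S(\phi'_x(k))-S(\phi_x(k))\big)\ge\gamma.$$
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The sequence $c_j=1/w(b_j)$ is non-increasing and $O(j^{-3/4})$. The partial sums of $\xi^+_j(x)-1$ are $O(j^{2/3})$. Summation by parts shows that $\sum_j(\xi^+_j(x)-1)c_j$ converges. Since the $b_j$ are distinct, $\sum_j\big(1/w(b_j)-1/w(b_j+\iota_x)\big)\le1/w(0)$. The left alarms are treated in the same way.

(ii) The reading $\tau^-_{k-\iota_x}(x+1)$ lies between the right alarms of $x+1$ with indices $\phi_x(k)$ and $\phi_x(k)+1$. As $\phi_x(k)\to\infty$, the claim follows from (i).

(iii) This is due to Tarr\`es; see \cite[Lemma 3.3]{BSS1}. Some right alarm of $B$ never rings, so the clock of $B$ and $Q_{B-1}$ are bounded. Let $x\le B-2$. If $Q_x$ is bounded, then $\tau^+_k(x+1)$ and $\tau^-_k(x+1)$ have the same finite limit. By Lemma~\ref{le:mono} this cannot hold for both walks of an ordered pair. Now apply Lemma~\ref{le:null}.

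(iv) The first assertion is contained in Lemma~\ref{le:mono}. For the second, write $\phi=\phi_x(k)$ and $\phi'=\phi'_x(k)$. At the site $x+1$ we have, for $k\ge2$,
$$\tau^+_{\phi'+1}\ge\tau'^+_{\phi'+1}>\tau'^-_{k-\iota_x}\ge\tau^-_{k-\iota_x}+\gamma\ge\tau^+_\phi+\gamma.$$
It remains to use (i) and $\Delta P_{x+1}\le\Delta S$.
\end{proof}

We measure how far the adjacent edges lag behind edge $x$ by
$$d^+_x(k)=S(k)-S(\phi_x(k)\wedge k),\qquad d^-_x(k)=S(k)-S(\psi_x(k)\wedge k).$$
Since $p_x\le(\phi_x\wedge k)/k$ and $q_x\ge(\psi_x\wedge k)/(2k)$, the upper bound in \eqref{eq:S} gives
\begin{equation}\label{eq:pq}
p_x\le e^{-d^+_x/\lambda},\qquad\text{and}\qquad p_x\le2q_x\,e^{-(d^+_x-d^-_x)/\lambda}\quad\text{if }d^+_x>d^-_x.
\end{equation}
The mirror images of these inequalities hold as well.

\begin{proposition}\label{pr:basic}
\begin{enumerate}[(i)]
\item $-C\le P_x+U_x-S\le C\lambda$ and $-C\le Q_x+V_x-S\le C\lambda$.
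\item $U_x+V_{x+1}=S+O(\lambda)$ for $x\le B-2$.
\item $V_x-U_{x+1}-C\lambda\le d^+_x\le V_x+C$ and $U_x-V_{x-1}-C\lambda\le d^-_x\le U_x+C$.
\item $U_x$ is bounded if and only if $x\ge B-2$, and $V_x$ is bounded if and only if $x\le A+1$.
\item $(U_x+V_x)/\lambda\to\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) is Lemma~\ref{le:sums}(i) with $h=\phi_x$ and with $h=\psi_x$.

(ii) Number the departures from $x+1$ in chronological order. The $j$-th departure to the right has number $j+\psi_{x+1}(j)$, and the $(j-\iota_x)$-th departure to the left has number $b_j$. For $j\le k$ this gives at most $2k$ distinct positive integers, which include $1,\dots,k-1$. Hence $S(k)-C\le P_x(k)+Q_{x+1}(k)\le S(2k)+C$. Now use (i) and $S(2k)-S(k)\le\ell(k)$.

(iii) For $x\le B-2$, part (i) and Proposition~\ref{pr:clock}(ii) give
\begin{gather*}
S(\phi_x(k))\ge P_{x+1}(\phi_x(k))\ge S(k)-V_x(k)-C,\\
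S(\phi_x(k)\wedge k)-U_{x+1}(k)-C\le P_{x+1}(\phi_x(k))\le S(k)-V_x(k)+C\lambda(k).
\end{gather*}
For $x=B-1$, both $\phi_x$ and $Q_x$ are bounded, so that $d^+_x$ and $V_x$ are both $S+O(1)$.

(iv) The case $x=B-1$ is clear. By Karamata's theorem, $\sum_{k\ge m}1/(kw(k))\sim1/w(m)$. For $x\le B-2$, using \eqref{eq:dual} we get
$$U_x(\infty)\asymp\sum_k\frac{k\wedge\phi_x(k)}{kw(k)}=\sum_{j\ge1}\ \sum_{\substack{k\ge j\\k>\psi_{x+1}(j)+\iota_x}}\frac1{kw(k)}\asymp Q_{x+1}(\infty).$$
Now apply Proposition~\ref{pr:clock}(iii).

(v) In case (b) this follows from (iv), since $B-A\ge4$ by \eqref{eq:known}. In case (a), suppose that $U_x(k)+V_x(k)\le M\ell(k)$ for infinitely many $k$. Fix $N$, take such a $k$ large, and let $k/N\le j\le k$. By (iii), $d^-_x(j)\le(M+1)\ell(k)$. For fixed $\varepsilon\in(0,1)$, slow variation gives $S(j)-S(\lfloor\varepsilon j\rfloor)\sim\ell(k)\log(1/\varepsilon)$, uniformly in these $j$. Hence $\psi_x(j)\ge e^{-M-2}j$. It follows that $V_x(k)\ge c\,\ell(k)\log N$, with $c>0$ depending only on $M$. This is a contradiction if $N$ is large.
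\end{proof}

\section{A two-vertex approach to VRRW}

\subsection{The main inequality}
The next result says that the two edges adjacent to a given edge can both keep up with it only at few levels.

\begin{proposition}\label{pr:key}
For an ordered pair and any edge $x$,
$$\sum_{j=1}^k\frac{p_x(j)\wedge q'_x(j)}j\le\begin{cases}2\log\big(\ell(k)+U'_x(k)+V_x(k)\big)+C&\text{in case (a)},\\ o(\log k)&\text{in case (b)}.\end{cases}$$
\end{proposition}
\begin{proof}
Write $\iota=\iota_x$, $s_k=\tau^+_k(x)$ and $t_k=\tau^-_{k-\iota}(x+1)$, with $k\ge2$. For real $u$, count the outward alarms set by the \emph{unprimed} walk:
$$\alpha(u)=\#\{i\ge1:\tau^-_i(x)\le u\},\qquad\beta(u)=\#\{i\ge1:\tau^+_i(x+1)\le u\}.$$
Then $\alpha(s_k)=\psi_x(k)$ and $\beta(t_k)=\phi_x(k)$. By Lemma~\ref{le:mono}, $s'_k\le s_k$ and $t'_k\ge t_k+\gamma$. The same lemma, applied to the left alarm of $x$ with index $\psi'_x(k)$, gives $\alpha(s'_k-\gamma)\ge\psi'_x(k)$. Applied to the right alarm of $x+1$ with index $\phi'_x(k)+1$, it gives $\beta(t'_k)\le\phi'_x(k)$; this bound is trivial if the unprimed walk never sets that alarm. Therefore
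\begin{equation}\label{eq:sandwich}
a'_k\le k+\alpha\le a_k\ \text{ on }[s'_k-\gamma,s_k],\qquad b_k\le k-\iota+\beta\le b'_k\ \text{ on }[t_k,t'_k].
\end{equation}

Both intervals have length at least $\gamma$. Remove a piece of length $\gamma/3$ from each end of each of them. By Proposition~\ref{pr:clock}(i), the shortened intervals are within $o(1)$ of intervals
\begin{align*}
I_k&=\Big[c_1+\sum_{j\le k}\frac1{w(b'_j)},\ c_2+\sum_{j\le k}\frac1{w(b_j)}\Big],\\
J_k&=\Big[c_3+\sum_{j\le k}\frac1{w(a_j)},\ c_4+\sum_{j\le k}\frac1{w(a'_j)}\Big],
\end{align*}
where $c_1,\dots,c_4$ do not depend on $k$. So for large $k$ we have $|I_k|,|J_k|\ge\gamma/4$ and
$$I_{k-1}\cup I_k\subset[s'_k-\gamma,s_k],\qquad J_{k-1}\cup J_k\subset[t_k,t'_k].$$

In case (a) let $\widetilde w=w$. As $\ell$ is eventually non-decreasing, $\widetilde w(m-1)/\widetilde w(m)\ge1-1/m$ for large $m$. In case (b), Karamata's representation \cite[Theorem 1.3.1]{BGT} provides $\widetilde w\sim w$ with $\widetilde w(m-1)/\widetilde w(m)=1-(1+o(1))/m$. In both cases $\widetilde w$ is eventually non-decreasing. Set
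$$F_k=\int_{I_k}\frac{\rmd u}{\widetilde w(k+\alpha(u))}+\int_{J_k}\frac{\rmd u}{\widetilde w(k-\iota+\beta(u))}.$$
Let $F^\circ_k$ be the same expression with $I_k,J_k$ replaced by $I_{k-1},J_{k-1}$, the integrands being unchanged. Put $m_k=a'_k\wedge b_k\ge k-1$. By \eqref{eq:sandwich}, for large $k$,
\begin{align}
F^\circ_k&\ge F_{k-1}\inf_{m\ge m_k}\frac{\widetilde w(m-1)}{\widetilde w(m)},\label{eq:F1}\\
F_k-F^\circ_k&\ge\frac1{w(b_k)\widetilde w(a_k)}-\frac1{w(b'_k)\widetilde w(a'_k)}+\frac1{w(a'_k)\widetilde w(b'_k)}-\frac1{w(a_k)\widetilde w(b_k)}.\label{eq:F2}
\end{align}
The four terms in \eqref{eq:F2} come from the displacements of the four endpoints. We also have
\begin{equation}\label{eq:F3}
kF_k\le C\ell(k)\big(|I_k|+|J_k|\big),\qquad\frac1j-\frac1{m_j}=\frac{p_x(j)\wedge q'_x(j)}j+O(j^{-2}).
\end{equation}

\noindent{\bf Case (a).} The right-hand side of \eqref{eq:F2} vanishes. Hence $F_k\ge(1-1/m_k)F_{k-1}$ by \eqref{eq:F1}, and so
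$$\sum_{2\le j\le k}\Big(\frac1j-\frac1{m_j}\Big)\le\log(kF_k)+C.$$
By Proposition~\ref{pr:basic}(i), $|I_k|\le S-P'_x+C\le U'_x+C'$ and $|J_k|\le S-Q_x+C\le V_x+C'$. The claim follows from \eqref{eq:F3}.

\noindent{\bf Case (b).} Since $\widetilde w\sim w$ and $1/w(k-1)=O(1/k)$, the right-hand side of \eqref{eq:F2} equals
$$o(1/k)\Big(\frac1{\widetilde w(a_k)}+\frac1{\widetilde w(b'_k)}\Big).$$
The bracket is at most $4F_k/\gamma$ by \eqref{eq:sandwich}. Thus $F_k\ge(1-1/m_k-o(1/k))F_{k-1}$, and
$$\sum_{2\le j\le k}\Big(\frac1j-\frac1{m_j}\Big)\le\log(kF_k)+o(\log k).$$
This proves the claim, because $kF_k\le CS(k)=k^{o(1)}$ by \eqref{eq:F3}.
\end{proof}

\subsection{There are no valleys}

\begin{proposition}\label{pr:valley}
Almost surely, $U_xV_x=o(S^2)$ for every edge $x$.
\end{proposition}
\begin{proof}
Let $u_x(k)=U_x(k)/S(k)\in[0,1]$ for $A\le x\le B-1$. For a vector $u$ with these coordinates, put $u_{A-1}=1$, $u_B=0$ and
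\begin{gather*}
g_x=u_{x-1}+u_{x+1}-1,\qquad\Ecal(u)=\sum_{x=A}^{B-1}u_x(1-u_{x-1}),\\
\Dcal(u)=\sum_{x=A}^{B-1}\big((g_x)_+(1-u_x)+(g_x)_-u_x\big),
\end{gather*}
where $(\cdot)_\pm\ge0$ are the positive and negative parts. By Proposition~\ref{pr:basic}(ii) and (iv), $V_x/S=1-u_{x-1}+o(1)$. So we have to prove that $\Ecal(u(k))\to0$.

\medskip
\noindent{\bf Claim 1.} With $\varepsilon_k=1/(w(k)S(k))$, we have $\Delta\Ecal(u(k))=-\varepsilon_k\big(\Dcal(u(k))+o(1)\big)$.

Note that $U_{x+1}-V_x=(g_x+o(1))S$. Fix $c>0$. Along the levels where $g_x\le-c$, Proposition~\ref{pr:basic}(iii) and \eqref{eq:pq} give $p_x\to0$. Now consider the levels $k$ where $g_x\ge c$; such levels exist only if $x\le B-2$. For a fixed integer $N$ we have $u(Nk)-u(k)\to0$, since $S$ is slowly varying. Hence $d^-_{x+1}(Nk)\ge cS(Nk)/2$ eventually, and $\psi_{x+1}(Nk)=o(k)$. By \eqref{eq:dual}, $\phi_x(k)\ge Nk$ eventually. So $p_x\to1$ along these levels.

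We have shown that $g_xp_x=(g_x)_++o(1)$. Claim 1 follows, because $\partial\Ecal/\partial u_x=-g_x$ and $\Delta u_x(k)=\varepsilon_k(p_x(k)-u_x(k-1))$.

\medskip
\noindent{\bf Claim 2.} If $\Dcal(u)=0$, then $\Ecal(u)$ is an integer. If this integer is positive, there are edges $y<z$ with $u_y=0$ and $u_z=1$.

If $0<u_x<1$, then $g_x=0$. Since $u_{A-1}=1$, induction from the left shows that the two neighbours of any such coordinate are $0$ and $1$, in some order. Replacing these coordinates by $0$ does not change $\Ecal$, which is therefore an integer. If no $0$ precedes a $1$, then $u$ has the form $(1,\dots,1,t,0,\dots,0)$, and $\Ecal(u)=0$. This proves Claim 2.

\medskip
We have $\varepsilon_k\to0$ and $\sum\varepsilon_k=\infty$. If a compact interval contains no integer, then $\Dcal$ is bounded below by a positive constant on its preimage under $\Ecal$. By Claim 1, $\Ecal(u(k))$ eventually can neither cross such an interval upwards nor remain in it forever. So $\Ecal(u(k))$ converges to an integer. Moreover $\Dcal(u(k))\to0$. Otherwise, as $|\Delta u_x(k)|\le\varepsilon_k$, there would be infinitely many disjoint blocks of levels on each of which $\Ecal$ drops by a fixed amount.

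Let $E$ be the set of paths with $R=[A,B]$ for which the limit is positive. On $E$, Claim 2 provides edges $y<z$, depending on $k$, with $u_y(k)\to0$ and $u_z(k)\to1$. Let $\mu_k$ be the probability measure on $\{1,\dots,k\}$ with weights proportional to $1/w(j)$. By Markov's inequality, the levels $j\ge2$ with $\phi_y(j)<j\le\phi_z(j)$ have $\mu_k$-measure $1-o(1)$. For such a level, let $x$ be the first edge after $y$ with $\phi_x(j)\ge j$. Then $\phi_{x-1}(j)<j$, so $\psi_x(j)\ge j-1$ by \eqref{eq:dual}. Consequently, on $E$,
\begin{equation}\label{eq:valley}
\mu_k\big\{j:\ p_x(j)\wedge q_x(j)\ge1/3\text{ for some edge }x\big\}\to1.
\end{equation}

Suppose that $B-A+1$ of the walks $\X^\delta$ belong to $E$. Let $\Gamma$ be the intersection of their sets of levels in \eqref{eq:valley}. Then
$$H(k):=\sum_{j\in\Gamma,\,j\le k}\frac1{w(j)}\sim S(k).$$
There are only $B-A$ edges. So for each $j\in\Gamma$ two of the walks use the same edge $x$ in \eqref{eq:valley}, and for this ordered pair $p_x(j)\wedge q'_x(j)\ge1/3$. Summing Proposition~\ref{pr:key} over all pairs and edges, we obtain
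$$\sum_{j\le k}\frac{\Delta H(j)}{\ell(j)}=\sum_{j\in\Gamma,\,j\le k}\frac1j=\begin{cases}O(\log S(k))&\text{in case (a)},\\ o(\log k)&\text{in case (b)}.\end{cases}$$
In case (a) this contradicts Lemma~\ref{le:sums}(iii). In case (b) it implies $H=o(S)$: this is immediate if $\ell$ has a positive limit, and follows by summation by parts if $\ell$ decreases to $0$. This is again a contradiction. By Lemma~\ref{le:null}, $\P(\X\in E)=0$.
\end{proof}

By Propositions~\ref{pr:basic}(ii) and \ref{pr:valley}, along any sequence of levels tending to infinity, and for $x\le B-2$,
\begin{equation}\label{eq:spread}
U_x=o(S)\quad\Longrightarrow\quad V_{x+1}\sim S,\quad U_{x+1}=o(S),\quad U_{x+2}=o(S).
\end{equation}

\subsection{There are no balanced edges}

\begin{definition}
Edge $x$ is {\bf descending} if $U_x=O(1)+o(\lambda)$, and {\bf ascending} if $V_x=O(1)+o(\lambda)$. It is {\bf balanced} if it is neither.
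\end{definition}

By Proposition~\ref{pr:basic}(iv) and (v), edge $A$ is ascending, edge $B-1$ is descending, and no edge is both.

\begin{proposition}\label{pr:trap}
If $\liminf(U_x+U_{x+1})/V_x<1$, then edge $x$ is descending. If $\liminf(V_x+V_{x-1})/U_x<1$, then it is ascending.
\end{proposition}
\begin{proof}
We prove the first statement, and may assume that $x\le B-2$. Choose $c\in(0,1/4)$ such that $U_x+U_{x+1}\le(1-3c)V_x$ at arbitrarily large levels $k_0$. Call a level \emph{good} if $U_x+U_{x+1}\le(1-c)V_x$ there.

Along good levels, $V_x/\lambda\to\infty$ by Proposition~\ref{pr:basic}(v), and $U_x=o(S)$ by Proposition~\ref{pr:valley}. By Proposition~\ref{pr:basic}(iii) and \eqref{eq:spread}, all large good levels satisfy $d^+_x-d^-_x\ge cV_x/2$ and $d^+_{x+1}\ge S/2$. By \eqref{eq:pq}, they satisfy
\begin{equation}\label{eq:good}
p_x\le2q_x\,e^{-cV_x/(2\lambda)}\le q_x/4,\qquad p_{x+1}\le e^{-S/(2\lambda)}.
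\end{equation}

Take $k_0$ large, and suppose that all levels in $[k_0,k]$ are good. By \eqref{eq:good} and Lemma~\ref{le:sums}(ii),
\begin{gather*}
U_x(k)-U_x(k_0)\le(1-3c)\big(V_x(k)-V_x(k_0)\big),\\
U_{x+1}(k)-U_{x+1}(k_0)\le2\lambda(k)\le cV_x(k).
\end{gather*}
So $U_x+U_{x+1}\le(1-2c)V_x$ at level $k$. The next increment of the left-hand side is at most $2/w(k)\le cV_x(k)$, and hence $k+1$ is good. Thus \eqref{eq:good} holds at all large levels. Lemma~\ref{le:sums}(ii) with $H=V_x$ now shows that $U_x=O(1)+o(\lambda)$.
\end{proof}

In particular, by \eqref{eq:spread},
\begin{equation}\label{eq:next}
\text{if $x\le B-2$ and $U_x=o(S)$, then edge $x+1$ is descending.}
\end{equation}

\begin{proposition}\label{pr:bal}
Let $x$ be a balanced edge, and omit the index $x$. Then $U\sim V$, $U/\lambda\to\infty$ and $p,q\to0$. In case (a) there is moreover a constant $K$ such that
\begin{equation}\label{eq:exc}
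\sum_{j\le k:\ p(j)>Kq(j)}\frac{p(j)}{w(j)}=o(U(k)).
\end{equation}
\end{proposition}
\begin{proof}
We have $A<x<B-1$, and both lower limits in Proposition~\ref{pr:trap} are at least $1$. If $V\ge cS$ along a sequence of levels, then $U+U_{x+1}=o(S)$ along it, by Proposition~\ref{pr:valley} and \eqref{eq:spread}. This is impossible, so $V=o(S)$. Likewise $U=o(S)$.

By \eqref{eq:next} and its mirror image, $U_{x+1}+V_{x-1}=O(\lambda)$. This is $o(U+V)$ by Proposition~\ref{pr:basic}(v). The two lower limits then force $U\sim V$, and so $U/\lambda\to\infty$. Proposition~\ref{pr:basic}(iii) becomes
\begin{equation}\label{eq:dbal}
d^+=V+O(\lambda),\qquad d^-=U+O(\lambda),
\end{equation}
and $p,q\to0$ by \eqref{eq:pq}.

We turn to \eqref{eq:exc}, in which finitely many terms may be ignored. Put $H=U-V-M\ell$. By \eqref{eq:dbal} and the mirror image of \eqref{eq:pq}, we can fix $M$ so that $H(j-1)>0$ implies $q(j)\le p(j)/2$ for large $j$. For these $j$,
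$$\frac{p(j)}{w(j)}\le2\Delta(U-V)(j)\le2\Delta(H_+)(j)+2M\Delta\ell(j).$$
The right-hand side is non-negative when $H(j-1)\le0$. So the levels $j\le k$ with $H(j-1)>0$ contribute at most $2H_+(k)+2M\ell(k)+C=o(U(k))$.

Now let $H(j-1)\le0$ and $p(j)>Kq(j)$, where $K\ge3$ is an integer. Then $K\psi(j)<\phi(j)<j$. By \eqref{eq:dbal}, $S(\phi(j))-S(\psi(j))\le C_1\ell(j)$, with $C_1$ independent of $K$. Let $m=\lfloor\phi(j)/K\rfloor$. It is at least $\psi(j)$, which tends to infinity, and
$$\ell(m)\log(K/2)\le S(Km)-S(m)\le C_1\ell(j).$$
Fix $K$ with $\log(K/2)\ge2C_1$. Then $\ell(m)\le\ell(j)/2$, and
$$\frac{p(j)}{w(j)}\le\frac{\phi(j)\ell(j)}{j^2}\le\frac{4Km(\ell(j)-\ell(m))}{j^2}\le\frac{4K}{j^2}\sum_{i=2}^ji\,|\Delta\ell(i)|.$$
The sum of the last expression over $j\le k$ is at most $8K\sum_{i=2}^k|\Delta\ell(i)|=O(\ell(k))=o(U(k))$.
\end{proof}

\begin{proposition}\label{pr:centre}
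Almost surely there is a site $v$, with $A<v<B$, such that the edges $x<v$ are ascending and the edges $x\ge v$ are descending.
\end{proposition}
\begin{proof}
By \eqref{eq:next} it is enough to exclude balanced edges. By Lemma~\ref{le:null} it is enough to show that no edge $x$ is balanced for both walks of an ordered pair. Suppose that one is. Propositions~\ref{pr:clock}(iv) and \ref{pr:bal} give $U\le U'\sim V'\le V\sim U$. So these four sequences are equivalent.

\noindent{\bf Case (a).} Apply \eqref{eq:exc} to the primed walk. At the levels not counted there, $p\le p'\le Kq'$, and so $p\wedge q'\ge p/K$. The other levels contribute $o(U')$ to $U$, since $p\le p'$. Hence
$$H(k):=\sum_{j\le k}\frac{p(j)\wedge q'(j)}{w(j)}\ge\frac{1-o(1)}K\,U(k).$$
In particular $H/\ell\to\infty$. Proposition~\ref{pr:key} now yields $\sum_{j\le k}\Delta H(j)/\ell(j)\le2\log H(k)+C$. This contradicts Lemma~\ref{le:sums}(iii).

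\noindent{\bf Case (b).} Since $\lambda$ is bounded, Proposition~\ref{pr:clock}(iv) and \eqref{eq:S} give $\liminf\phi'/\phi>1$. As $p'\to0$, we get $\liminf p'/p>1$. This contradicts $U'\sim U\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
Let $v$ be the site given by Proposition~\ref{pr:centre}. For part (a) we need some deterministic facts from \cite{BSS2}. For $\eta\in(0,1)$ let $\Phi_{\eta,1}(t)=\eta t$. As long as $\Phi_{\eta,r}$ is unbounded, define $\Phi_{\eta,r+1}$ by
$$W(\Phi_{\eta,r+1}(t))=\int_0^t\frac{\rmd u}{w(\Phi_{\eta,r}^{-1}(u))}.$$
In particular $W(\Phi_{\eta,2}(t))=\eta W(t/\eta)\sim\eta W(t)$. Let $j_\eta$ be the first $r$ for which $\Phi_{\eta,r}$ is bounded. Lemma 2.5 and Proposition 2.6 of \cite{BSS2} give the following.
\begin{enumerate}
\item[($\Phi$1)] If $\eta<\eta'$, $c>0$ and $2\le r<j_\eta$, then $\Phi_{\eta,r}(ct)=o(\Phi_{\eta',r}(t))$.
\item[($\Phi$2)] For $\eta$ close enough to $1/2$, we have $j_\eta=i_-(w)+1$ if $\eta<1/2$, and $j_\eta=i_+(w)+1$ if $\eta>1/2$.
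\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:main}. Part (a)]
We begin with the local times. If edge $x$ is descending, then, since $\phi_x$ is non-decreasing,
$$\frac k{w(2k)}\cdot\frac{\phi_x(k)}{2k+\phi_x(k)}\le U_x(2k)=o(\ell(k)).$$
So $\phi_x(k)=o(k)$ for $x\ge v$. Likewise $\psi_x(k)=o(k)$ for $x<v$.

By Proposition~\ref{pr:basic}(iii), both $d^+_{v-1}$ and $d^-_v$ are $o(\ell)$. The lower bound in \eqref{eq:S} shows that $\phi_{v-1}(k)$ and $\psi_v(k)$ are at least $(1-o(1))k$. With \eqref{eq:dual}, this gives
\begin{equation}\label{eq:half}
\phi_{v-1}(k)\sim\psi_v(k)\sim k.
\end{equation}
Thus each of the two edges at $v$ carries $n/2+o(n)$ of the first $n$ steps. This proves the statement on $Z_n$.

It remains to show that $i_-(w)\le B-v\le i_+(w)$. The bounds on $v-A$ then follow by considering $-\X$. By Propositions~\ref{pr:basic}(i) and \ref{pr:clock}(ii), and by \eqref{eq:half},
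\begin{equation}\label{eq:rec}
Q_v\sim W/2,\qquad W(\phi_x(k))\sim Q_x(k)\to\infty\quad\text{for }v\le x\le B-2.
\end{equation}
In particular $Q_v$ is unbounded, so $v\le B-2$.

\medskip
\noindent{\bf Upper bound.} We claim that for $0\le r\le B-v-2$ and every $\eta>1/2$, the function $\Phi_{\eta,r+2}$ is defined and eventually at least $\phi_{v+r}$. For $r=0$ this follows from \eqref{eq:rec}.

Assume it for $r-1$, and let $x=v+r$. Since $\phi_{x-1}$ is unbounded, so are the functions $\Phi_{\eta,r+1}$ for $\eta>1/2$. Using the hypothesis with a parameter in $(1/2,\eta)$, and then ($\Phi$1), we get $\phi_{x-1}(k)\le\Phi_{\eta,r+1}(k/3)$ for large $k$. By \eqref{eq:dual}, $j\le\phi_{x-1}(\psi_x(j)+2)$. So $j+\psi_x(j)\ge3\Phi^{-1}_{\eta,r+1}(j)$ for large $j$. Since $w(3t)\ge2w(t)$ for large $t$,
$$Q_x(k)\le\tfrac12W(\Phi_{\eta,r+2}(k))+C.$$
By \eqref{eq:rec}, this proves the claim. Taking $r=B-v-2$, we see that $\Phi_{\eta,B-v}$ is unbounded. So $B-v<j_\eta$, and $B-v\le i_+(w)$ by ($\Phi$2).

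\medskip
\noindent{\bf Lower bound.} Suppose that $B-v<i_-(w)$, and consider $\eta<1/2$ close to $1/2$. By ($\Phi$2), $\Phi_{\eta,r}$ is unbounded for all $r\le B-v+1$. By \eqref{eq:rec}, $\phi_v\ge\Phi_{\eta,2}$ eventually.

Let $x=v+r\le B-1$ with $r\ge1$, and assume that $\phi_{x-1}\ge\Phi_{\eta,r+1}$ eventually, for all such $\eta$. By ($\Phi$1), $\phi_{x-1}(k)\ge\Phi_{\eta,r+1}(6k)$ for large $k$. By \eqref{eq:dual}, $\phi_{x-1}(\psi_x(j))<j$. Also $\psi_x(j)\ge j$ eventually, because $\phi_{x-1}(k)=o(k)$. Hence $j+\psi_x(j)\le\frac13\Phi^{-1}_{\eta,r+1}(j)$ for large $j$, and
$$Q_x(k)\ge2W(\Phi_{\eta,r+2}(k))-C.$$
If $x\le B-2$, then \eqref{eq:rec} gives $\phi_x\ge\Phi_{\eta,r+2}$ eventually, and the induction continues. For $x=B-1$ we find that $Q_{B-1}$ is unbounded. This contradicts Proposition~\ref{pr:clock}(iii).
\end{proof}

\begin{proof}[Part (b)]
Here $\lambda$ is bounded, so $U_v$ and $V_{v-1}$ are bounded. By Proposition~\ref{pr:basic}(iv), $R\subset[v-2,v+2]$. Together with \eqref{eq:known}, this gives $|R|=5$.
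\end{proof}

\section{Proof of Theorem~\ref{th:six}: localization on six sites}

\subsection{The weight}
Set $L_1=10$ and
$$s_i=\exp(L_i^3),\qquad r_i=\frac{s_i}{L_i^2},\qquad L_{i+1}=\frac{s_i}{L_i^3}=\frac{s_i}{\log s_i}.$$
Let $L$ be the continuous function that equals $L_1$ on $[0,s_1]$, equals $L_{i+1}$ on $[s_i+r_i,s_{i+1}]$, and is affine on $[s_i,s_i+r_i]$. Its slope on the last interval is at most $1/L_i$. Define $\sigma:[1,\infty)\to[0,\infty)$ and $w$ by
$$\int_0^{\sigma(t)}\frac{\rmd u}{L(u)}=\log t,\qquad w(n)=\frac n{L(\sigma(n))}\quad(n\ge1),\qquad w(0)=w(1).$$
The derivative of $\log L(\sigma(t))$ with respect to $\log t$ is $L'(\sigma(t))$, which lies in $[0,1/10]$ and tends to $0$. So Assumption W holds, with $\ell=L\circ\sigma\to\infty$. Since $\sigma'(t)=L(\sigma(t))/t$, both $S$ and $W$ are $\sigma+O(1)$.

We have $w(n)=f(\sigma(n))$ for a function $f$ with $(\log f)'=(1-L')/L\in[0,1]$. Hence $w\circ W^{-1}\asymp f$, and \eqref{eq:J} is equivalent to $\int_0^\infty f(y)/f(2y)\rmd y<\infty$. The same is true if $w$ is extended as a step function, as in \cite{Sch}. Integrating $(1-L')/L$, we find
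$$\log\frac{f(2y)}{f(y)}\ge\begin{cases}\dfrac{s_i-y}{L_i}+\dfrac{2y-s_i}{L_{i+1}}-1\ge\log s_i+\dfrac{s_i-y}{2L_i}-1,&s_i/2\le y\le s_i,\\[8pt] \dfrac y{L_{i+1}}-1,&s_i\le y\le s_{i+1}/2.\end{cases}$$
These ranges contribute at most $2eL_i/s_i$ and $e/L_i^3$ to the integral. This proves \eqref{eq:J}. It also shows that $G({\rm Id}/2)$ is bounded, so that $i_-(w)=2$ and $i_+(w)\le3$.

By Theorem~\ref{th:main}(a), both $B-v$ and $v-A$ belong to $\{2,3\}$. By Proposition~\ref{pr:basic}(iv), it suffices to prove that \emph{exactly one of $U_v$ and $V_{v-1}$ is bounded}.

\subsection{The effect of a small bias}
Write $s=\sigma(k)$ and
$$\Theta(k)=\sum_{j\le k}\frac{p_{v-1}(j)-1/2}{w(j)},\qquad y^+=\sigma(\phi_v(k)),\qquad y^-=\sigma(\psi_{v-1}(k)).$$
By \eqref{eq:half}, $\Theta=o(s)$. Since $U_{v+1}$ and $V_{v-2}$ are $o(\ell)$, Proposition~\ref{pr:basic}(ii) and (iii) give
\begin{equation}\label{eq:y}
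y^\pm=s/2\pm\Theta(k)+O(\ell(k)).
\end{equation}
Define
$$\Sigma^\pm[a,b]=\sum_{k:\ a\le s\le b}\frac1{w(k)}\exp\Big(-\int_{y^\pm}^s\frac{\rmd u}{L(u)}\Big).$$
The exponential equals $\phi_v(k)/k\sim p_v(k)$ for the sign $+$, and $\psi_{v-1}(k)/k\sim q_{v-1}(k)$ for the sign $-$. So, for large $a$, the increments of $U_v$ and $V_{v-1}$ over these levels lie between $\frac12\Sigma^\pm[a,b]$ and $\Sigma^\pm[a,b]$.

\begin{lemma}\label{le:window}
Fix $c>0$. For either sign and all large $i$:
\begin{enumerate}[(i)]
\item $\Sigma[3s_i,s_{i+1}]\le s_i^{-1/5}$ and $\Sigma[s_i,3s_i]\le s_i^{1/2}$;
\item if $y\le s/2-cs_i/L_i$ whenever $s\in[s_i,3s_i]$, then $\Sigma[s_i,3s_i]\le6e^{-cL_i^2}$;
\item if $y\ge s/2+cs_i/L_i$ whenever $s\in[s_i,3s_i]$, then $\Sigma[s_i,3s_i]\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use that $1/w(k)\sim\Delta\sigma(k)\to0$ and $y\sim s/2$. For $s\le s_{i+1}$ the exponential is at most
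\begin{equation}\label{eq:exp}
e^{-(s-y)/L_{i+1}}=s_i^{-(s-y)/s_i},
\end{equation}
with equality if $y\ge s_i+r_i$. As $s-y\ge2s/5$, we get $\Sigma[3s_i,s_{i+1}]\le3L_{i+1}s_i^{-6/5}\le s_i^{-1/5}$.

Let $s\in[s_i,3s_i]$. If $y\le s_i-r_i$, the integral is at least $r_i/L_i\ge2\log s_i$. Such levels contribute at most $3/s_i$. If $y>s_i-r_i$, then $s-y\ge(1-o(1))s_i$, and \eqref{eq:exp} completes the proof of (i). Under the hypothesis of (ii), these last levels satisfy
$$s-y\ge y+2cs_i/L_i\ge s_i(1+c/L_i).$$
So they contribute at most $3s_i^{-c/L_i}=3e^{-cL_i^2}$. This proves (ii).

For (iii), keep only the levels with $2s_i+2r_i\le s\le2s_i+3r_i$. There $y\ge s_i+r_i$ and $s-y\le s_i(1-c/(2L_i))$. By \eqref{eq:exp}, they contribute at least $\frac12L_i^{-2}e^{cL_i^2/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:six}]
Let $D(k)=S(\phi_{v-1}(k))-S(k)$. By Proposition~\ref{pr:clock}(ii), for some constant $c_0$,
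\begin{equation}\label{eq:D}
D(k)=(S-P_v)(\phi_{v-1}(k))-(S-Q_{v-1})(k)+c_0+o(1).
\end{equation}
Since $w$ and $\ell$ are non-decreasing,
$$0\le\Delta(S-P_v)\le\Delta U_v,\qquad0\le\Delta(S-Q_{v-1})\le\Delta V_{v-1}.$$

Set $K_i=\{k:4s_{i-1}\le\sigma(k)\le s_i-r_i\}$ and $D_i=D(\min K_i)$. For $k\in K_i$, \eqref{eq:half} gives $\sigma(\phi_{v-1}(k))=\sigma(k)+o(L_i)$. This number lies in $[3s_{i-1},s_i]$, where $L=L_i$. By \eqref{eq:D} and Lemma~\ref{le:window}(i),
\begin{equation}\label{eq:Dflat}
\max_{k\in K_i}|D(k)-D_i|\to0,\qquad\max_{\sigma(k)\le3s_i}|D(k)|=O(s_i^{1/2}).
\end{equation}

By Proposition~\ref{pr:clock}(iv), we cannot have $D_i\to0$ for both walks of an ordered pair with the same $v$. By Lemma~\ref{le:null}, a.s. there is $c>0$ such that $|D_i|\ge3c$ infinitely often. We assume that $D_i\ge3c$ infinitely often. In the other case the signs of $D$ and $\Theta$ below are reversed, and the roles of $U_v$ and $V_{v-1}$ are exchanged.

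Suppose that $i$ is large and $D_i\ge2c$. We estimate $\Theta$ by splitting the levels with $\sigma(k)\le3s_i$ into three groups.
\begin{itemize}
\item On $K_i$, \eqref{eq:Dflat} and the upper bound in \eqref{eq:S} give $\phi_{v-1}(k)\ge ke^{c/L_i}$. So $p_{v-1}(k)\ge\frac12+\frac c{5L_i}$.
\item If $s_i+r_i\le\sigma(k)\le3s_i$, then $\ell(k)=L_{i+1}$. By \eqref{eq:Dflat} and the lower bound in \eqref{eq:S}, $p_{v-1}(k)-\frac12=O(s_i^{1/2}/L_{i+1})=O(L_i^{-2})$.
\item The sum of $1/w(k)$ over the remaining levels is $O(r_i)$.
\end{itemize}
Hence $\Theta(k)\ge cs_i/(5L_i)-O(r_i)$ whenever $s\in[s_i,3s_i]$. There $\ell(k)\le r_i=o(s_i/L_i)$, so \eqref{eq:y} gives
$$y^+\ge\frac s2+\frac{cs_i}{6L_i},\qquad y^-\le\frac s2-\frac{cs_i}{6L_i}.$$
By Lemma~\ref{le:window}, between the levels $\min K_i$ and $\min K_{i+1}$ the sequence $U_v$ increases by at least $1$, whereas $V_{v-1}$ increases by at most
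$$\epsilon_i=s_{i-1}^{-1/5}+6e^{-cL_i^2/6}+s_i^{-1/5}.$$

The sequence $(\epsilon_i)$ is summable. Choose $i_0$ large with $D_{i_0}\ge3c$. If $D_j\ge2c$ for $i_0\le j<i$, then \eqref{eq:D} gives
$$D_i\ge D_{i_0}-\sum_{j\ge i_0}\epsilon_j-\frac c2\ge2c.$$
By induction, $D_i\ge2c$ for all $i\ge i_0$. So $U_v$ is unbounded and $V_{v-1}$ is bounded. This means that $R=\{v-2,\dots,v+3\}$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{le:sums}]
(i) The absolute value of the $j$-th term is at most $\sum_{i>j}|\Delta\ell(i)|/i$. Since $\ell$ is eventually monotone, its total variation on $[1,m]$ is at most $C\lambda(m)$. So the sum of the absolute values is at most
$$\sum_{i\ge2}|\Delta\ell(i)|\Big(1\wedge\frac ki\Big)\le C\lambda(k)+C\sum_{r\ge0}2^{-r}\lambda(2^{r+1}k)=O(\lambda(k)),$$
because $\lambda(2m)\le\frac32\lambda(m)$ for large $m$. This gives the upper bound, and also the lower bound in case (b). In case (a) the terms are non-negative for large $j$, and the $j$-th term is always at least $-\ell(j)/j$.

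(ii) The $j$-th term is at most $\int_{H(j-1)}^{H(j)}e^{-ct/\lambda(k)}\rmd t$, which gives the first bound. If $H/\lambda\to\infty$, then $e^{-cH/\lambda}=o(e^{-cH/(2\lambda)})$, and we apply the first bound with $c/2$.

(iii) We have $\Delta\log H(j)\le\Delta H(j)/H(j-1)=o(1)\Delta H(j)/\ell(j)$ and $\log H\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:mono}]
We first prove the inequalities with $\gamma=0$, at all sites of $\Z$, by induction on the time at which the unprimed walk sets the alarm. Consider the $j$-th right alarm of $x$, and write $z=z^+_j(x)$ and $z'=z'^+_j(x)$. When this alarm is set, each walk has made $m=j-\iota_x$ jumps from $x+1$ to $x$.

If $m=0$, then $z=z'=0$. Otherwise $z-m$ is the number of right alarms of $x+1$ that precede $\tau^-_m(x+1)$, and similarly for $z'$. Suppose that $z'<z$, and let $i=z'-m+1\le z-m$. Both walks set the alarms $\tau^+_i$ and $\tau^-_m$ of the site $x+1$, and the unprimed walk has set them earlier than the alarm under consideration. By the induction hypothesis,
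$$\tau'^+_i>\tau'^-_m\ge\tau^-_m>\tau^+_i\ge\tau'^+_i,$$
which is impossible. So $z'\ge z$, and the recursion defining the alarms gives $\tau'^+_j(x)\le\tau^+_j(x)$. Left alarms are treated symmetrically.

For $x\in[A,B]$, it follows that $\tau'^-_j(x)-\tau^-_j(x)$ is non-decreasing in $j$. For $j=1$ it is at least $(\delta'-\delta)/w(z'^-_1(x))$. We take for $\gamma$ the minimum of these numbers over $x\in[A,B]$.
\end{proof}

\end{document}
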